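\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\act}{{\rm act}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Global recovery of a nonlinear diffusion term from final time data, and how long one has to wait}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of $a(u)$ in $u_t-\nabla\cdot(a(u)\nabla u)=r$ from the state at one time $T$. Kaltenbacher and Rundell showed that a fixed point scheme for this problem converges locally when $T$ is large. We remove the locality in every space dimension and prove uniqueness beyond a time that depends on the competing coefficient only through its upper and lower bounds. For a slab without sources and with fixed end temperatures, no bounds and no smoothness are needed. If the boundary flux $c$ at time $T$ satisfies $cT\ge60$ in dimensionless units, then the problem is uniquely solvable and Lipschitz stable among all positive integrable coefficients, and the scheme converges from every starting guess. This condition is optimal up to the value of the constant: uniqueness fails, for smooth coefficients, at values of $cT$ exceeding any given number below $1/2$.
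\end{abstract}

\noindent{\small\textbf{AMS classification:} 35R30, 35K59, 80A23.}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded smooth domain. We seek the conductivity $a(u)$ in
\begin{equation}\label{pde}
u_t-\nabla\cdot(a(u)\nabla u)=r(x,t)\ \text{ in }\Omega,\qquad u=d(x,t)\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0,
\end{equation}
where $r$, $d$ and $u_0$ are known. The overposed data consist of one value of $a$ and the final time measurement
\begin{equation}\label{data}
g(x)=u(x,T),\qquad x\in\omega,
\end{equation}
in a neighbourhood $\omega$ of a curve $\Sigma\subset\overline\Omega$.

With a primitive $A$ of $a$, the equation reads $u_t-\Delta A(u)=r$. In applications $a$ may vanish or blow up at some level, as in the porous medium and fast diffusion equations \cite{Vaz}, or it may jump at a phase transition. It is therefore desirable to assume as little as possible about $a$.

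Reading $a$ off a single self-similar profile on the line is the classical Boltzmann--Matano method \cite{Mat}. On bounded domains most results use boundary measurements: see Cannon \cite{Can} for the stationary equation, Cannon and DuChateau \cite{CD} for time traces in one dimension, and \cite{EPS2,CK} for partial Dirichlet-to-Neumann maps. Egger, Pietschmann and Schlottbom \cite{EPS1} treat $u_t$ as a perturbation of the stationary problem and identify $a$ up to a prescribed error. For a coefficient $a(x)$ in a linear equation, global results with final time data are due to Triki \cite{Tri}, for large $T$, and to Lin and Lin \cite{LL}, for a specially chosen input. Both assume a bound on derivatives of the coefficient.

The closest work is that of Kaltenbacher and Rundell \cite{KR}, who introduced the scheme studied here and the idea of deriving its contractivity from the decay of $u_t$. Their Theorem~4.1 states that the error contracts in $C^{2+\alpha}$ if the actual coefficient $a_\act$ is in $C^3$, $r_t$ and $d_t$ decay exponentially, $T$ is large, and the starting guess is close enough to $a_\act$ in $C^{2+\alpha}$. The uniqueness that follows is local. We ask which of these restrictions belong to the problem itself.

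Closeness is not needed. For $a_\act\in C^{1+\alpha}$, and with no rate of decay imposed on $r_t$ and $d_t$, the scheme contracts on arbitrarily large H\"older balls once $T$ is large (Theorem~\ref{th:contr}). Uniqueness holds among all $C^1$ coefficients between two positive constants, beyond a time that does not depend on their derivatives (Theorem~\ref{th:uniq}).

For a slab with fixed end temperatures and no source, smoothness and bounds are not needed either. Theorem~\ref{th:slab} gives existence, uniqueness and global convergence among all positive $a\in L^1$, for any initial state between the end temperatures. The condition on $T$ is $cT\ge60$, where $c$ is the measured boundary flux.

A lower bound on $T$, on the other hand, cannot be avoided. Theorem~\ref{th:non} shows that $60$ cannot be replaced by any number below $1/2$. We do not determine the best constant.

Section~\ref{sec:setup} describes the two settings and Section~\ref{sec:fwd} collects estimates for the forward problem. Section~\ref{sec:contr} treats the general case, Section~\ref{sec:slab} the slab, and Section~\ref{sec:non} the failure of uniqueness.

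\section{The problem set up}\label{sec:setup}

We write $u(\cdot,\cdot;a)$ for the solution of \eqref{pde} and $u_\act=u(\cdot,\cdot;a_\act)$. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm at a fixed time.

\subsection{Data near a curve}\label{sec:curve}

Fix $\alpha\in(0,1)$. We assume that $u_0\in C^\alpha(\overline\Omega)$ with $u_0=d(\cdot,0)$ on $\partial\Omega$, that $\|r(\cdot,t)\|_{C^\alpha}+\|d(\cdot,t)\|_{C^{2+\alpha}}$ is bounded for $t\ge0$, and that
\[
\eta(t):=\sup_{t'\ge t}\Big(\|r_t\|_{C^{\alpha,\alpha/2}(\overline\Omega\times[t',t'+1])}+\|d_t\|_{C^{\alpha,\alpha/2}(\partial\Omega\times[t',t'+1])}\Big)
\]
is finite and tends to $0$ as $t\to\infty$. Given $0<\underline a<\overline a$, let $\mathcal A$ be the set of all H\"older continuous functions $a:\R\to[\underline a,\overline a]$, of any exponent and any norm. We suppose that $\|a_\act\|_{C^{1+\alpha}(\R)}<\infty$ and $\underline a<\inf a_\act\le\sup a_\act<\overline a$.

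Put $g=u_\act(\cdot,T)$. As in \cite{KR}, $\Sigma\subset\overline\Omega$ is a compact $C^1$ arc along which $g$ increases. With $\partial_\Sigma$ the derivative with respect to arc length, we assume
\begin{equation}\label{Sigma}
\partial_\Sigma g\ge\kappa>0,\qquad \omega\supseteq\{x\in\overline\Omega:\operatorname{dist}(x,\Sigma)<\rho\}.
\end{equation}
The curve may change with $T$, but $\kappa$ and $\rho>0$ are fixed. Let $J=[\underline u,\overline u]=g(\Sigma)$, and let $x(s)\in\Sigma$ be the point where $g=s$. The scheme of \cite{KR} is $a_{k+1}=\TT a_k$, where $b=\TT a$ solves
\begin{equation}\label{ode}
b'(s)|\nabla g(x(s))|^2+b(s)\Delta g(x(s))=u_t(x(s),T;a)-r(x(s),T),\qquad b(\underline u)=a_\act(\underline u)
\end{equation}
on $J$. As in \cite{KR}, $a_\act$ is regarded as known outside $J$. We extend $b$ continuously so that $b-a_\act$ is constant on either side of $J$. This takes the place of the Sobolev space projection used there.

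\subsection{A slab with fixed end temperatures}\label{sec:slabsetup}

The second setting is
\begin{equation}\label{slab}
u_t=A(u)_{xx}\ \text{ in }(0,1),\qquad u(0,t)=0,\quad u(1,t)=1,\qquad u(\cdot,0)=u_0,
\end{equation}
where $u_0:(0,1)\to[0,1]$ is measurable, $A(s)=\int_0^sa$, and $a$ belongs to
\[
\mathcal P=\{a\in L^1(0,1):a>0\text{ a.e.}\}.
\]
Set $m=A(1)$. The steady state is $u_\infty(x)=A^{-1}(mx)$. There is a unique weak solution with $0\le u\le1$ and $A(u)-mx\in L^2(0,T;H^1_0)$, see \cite[Chapter~5]{Vaz}. It is smooth on $[0,1]\times(0,\infty)$ if $a$ is smooth and positive on $[0,1]$. We call $q=A(u)_x$ the flux. Multiplying $a$ by $\lambda>0$ amounts to a change of time scale:
\begin{equation}\label{scale}
u(x,t;\lambda a)=u(x,\lambda t;a),\qquad q(x,t;\lambda a)=\lambda q(x,\lambda t;a).
\end{equation}

The data are
\[
g=u(\cdot,T),\qquad c=q(0,T):=\limsup_{x\downarrow0}A(u(x,T))/x .
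\]
For smooth positive $a$ we have $c=a(0)g'(0)$, so prescribing $c$ is the same as prescribing the initial value in \eqref{ode}. The product $cT$ is invariant under \eqref{scale}. For a slab of width $L$ with end temperatures $\underline u<\overline u$, it becomes $cT/(L(\overline u-\underline u))$.

We call $g$ \emph{admissible} if it is an increasing homeomorphism of $[0,1]$ whose inverse $G$ is absolutely continuous with $G'\in\mathcal P$. Integrating \eqref{ode} once gives
\begin{equation}\label{T1}
(\TT a)(s)=G'(s)\big[c+q(G(s),T;a)-q(0,T;a)\big],
\end{equation}
which makes sense for all $a\in\mathcal P$ and admissible $g$.

The fixed points of \eqref{T1} are exactly the coefficients with data $(g,c)$. Indeed, integrating $a=\TT a$ over $(0,1)$ gives $q(0,T)=c$. Integrating over $(0,s)$ then gives $A(s)=A(u(G(s),T))$, that is, $u(\cdot,T)=g$. The converse follows by differentiating this identity.

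\section{Estimates for the forward problem}\label{sec:fwd}

In this section and the next we are in the setting of Section~\ref{sec:curve}. The letter $C$ denotes constants, and $\varepsilon(t)$ denotes bounded functions tending to $0$ as $t\to\infty$. Both may depend on $\Omega,\alpha,u_0,r,d,a_\act,\underline a,\overline a,\kappa,\rho$, but not on $T$ or on $a\in\mathcal A$. If $\eta$ decays exponentially, so does every $\varepsilon$ below. We use the Krylov--Safonov H\"older estimate \cite{KS} and the Schauder estimates, both up to the boundary; see \cite[Chapters~IV and~VII]{Lie}.

Let $a\in\mathcal A$ and normalize all primitives to vanish at a fixed value of $u_0$. Define $H(\cdot,t)$ by $-\Delta H=r$ in $\Omega$ and $H=A(d)$ on $\partial\Omega$. In terms of $y=A(u)-H$, problem \eqref{pde} becomes
\begin{equation}\label{y}
y_t-a(u)\Delta y=-H_t,\qquad y|_{\partial\Omega}=0,\qquad u=A^{-1}(y+H),
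\end{equation}
and $u_t=\Delta y$. Since $-\Delta H_t=r_t$ with boundary values $a(d)d_t$, we have $\|H_t(t)\|_\infty\le C\eta(t)$.

Let $-\Delta\phi=1$ with $\phi=1$ on $\partial\Omega$, and put $\mu=\underline a/\max\phi$. Then $e^{-\mu t}\phi$ is a supersolution for $\partial_t-a(u)\Delta$. Hence $w_t-a(u)\Delta w=f$ and $w|_{\partial\Omega}=0$ imply
\begin{equation}\label{mp}
\|w(t)\|_\infty\le Ce^{-\mu t}\|w(0)\|_\infty+C\int_0^te^{-\mu(t-t')}\|f(t')\|_\infty\,dt' .
\end{equation}
In particular $\|y(t)\|_\infty\le\varepsilon(t)$. The Krylov--Safonov estimate bounds $y$, and hence $u$, in $C^{\gamma_0,\gamma_0/2}(\overline\Omega\times[t,t+1])$ for some $\gamma_0\in(0,\alpha]$, uniformly in $t\ge0$ and $a\in\mathcal A$.

These bounds also hold when the coefficient $a(u)$ in \eqref{y} is frozen, so Schauder's fixed point theorem gives a solution. For $t>0$, $y$ is classical up to the boundary. The solution is unique: given two solutions, the function $W$ with $\Delta W=u_1-u_2$ and $W|_{\partial\Omega}=0$ satisfies $W(0)=0$ and $W_t=A(u_1)-A(u_2)=b\,\Delta W$ with $b\ge\underline a$.

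Next multiply \eqref{y} by $-\Delta y$. For $Y=\|\nabla y\|_2^2$ this gives $Y'+\underline a\|\Delta y\|_2^2\le C$. Also $Y\le\|y\|_2\|\Delta y\|_2\le C\|\Delta y\|_2$. Thus $Y'\le C-Y^2/C$, so $Y\le C$ for $t\ge1$, and $\int_{t-1}^t\|\Delta y\|_2^2\le C$ for $t\ge2$.

Finally suppose that, for some $\beta\in(0,\alpha]$,
\begin{equation}\label{M}
\|a\|_{C^\beta(I)}\le M,\quad\text{where the interval $I$ contains the values of $u$ and $u_\act$ for $t\le T$.}
\end{equation}
A subscript $M$ will indicate dependence on $\beta$ and $M$. Put $\gamma=\beta\gamma_0$. On unit time intervals starting at $t$, the $C^{\gamma,\gamma/2}$ norms of $a(u)$ and $H_t$ are at most $C_M$ and $C_M\eta(t)$. For $2\le t\le T$ we may therefore apply to $y$ the Schauder estimate
\begin{equation}\label{sch}
\|w\|_{C^{2+\gamma,1+\gamma/2}(\overline\Omega\times[t-1,t])}\le C_M\big(\|w\|_{L^\infty(\Omega\times(t-2,t))}+\|f\|_{C^{\gamma,\gamma/2}(\overline\Omega\times[t-2,t])}\big).
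\end{equation}
For $t\le2$ we use its local version on cylinders of radius comparable to $\sqrt t$, on which $y$ oscillates by at most $Ct^{\gamma/2}$. We have obtained the following.

\begin{proposition}\label{pr:fwd}
For every $a\in\mathcal A$, problem \eqref{pde} has a unique solution, $u_t$ is continuous on $\overline\Omega\times(0,\infty)$, and $\int_{t-1}^t\|u_t\|_2^2\le C$ for $t\ge2$. If \eqref{M} holds and $T\ge2$, then
\[
\|u_t(t)\|_\infty\le C_Mt^{\gamma/2-1}\quad(t\le2),\qquad
\|u_t\|_{C^{\gamma,\gamma/2}(\overline\Omega\times[t-1,t])}\le\varepsilon_M(t)\quad(2\le t\le T).
\]
\end{proposition}

Since $A_\act(g)=y_\act(T)+H_\act(T)$, the same estimates show that $\|g\|_{C^2(\overline\Omega)}\le C$ for $T\ge2$.

\section{Contractivity and uniqueness without a smallness condition}\label{sec:contr}

\subsection{The iteration error}

Let $T\ge3$ and assume \eqref{M}. A hat denotes the difference between a quantity for $a$ and the same quantity for $a_\act$. Put $\delta=\|\hat a\|_{C^\beta(I)}$. Since $A_\act(u)-A_\act(u_\act)=\hat y+\hat H-\hat A(u)$, we have
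\[
a(u)-a_\act(u_\act)=\hat a(u)+k\big(\hat y+\hat H-\hat A(u)\big),\qquad
k=\frac{\int_0^1a_\act'(u_\act+\theta\hat u)\,d\theta}{\int_0^1a_\act(u_\act+\theta\hat u)\,d\theta},
\]
and $k$ is bounded in $C^{\gamma,\gamma/2}$. With $z=\partial_tu_\act$, subtracting the two equations \eqref{y} gives
\begin{equation}\label{yhat}
\hat y_t-a(u)\Delta\hat y=kz\,\hat y+\big[\hat a(u)+k(\hat H-\hat A(u))\big]z-\hat H_t,\qquad\hat y|_{\partial\Omega}=0 .
\end{equation}
On unit time intervals, the $C^{\gamma,\gamma/2}$ norms of the square bracket and of $\hat H_t$ are at most $C_M\delta$ and $C_M\eta(t)\delta$. Also $\|\hat y(0)\|_\infty\le C\delta$. No term of \eqref{yhat} requires $\delta$ to be small.

By Proposition~\ref{pr:fwd}, $h(t)=\|z(t)\|_\infty+\eta(t)$ is integrable near $0$ and tends to $0$ at infinity. From \eqref{mp},
\[
\|\hat y(t)\|_\infty\le C\delta e^{-\mu t}+C_M\int_0^te^{-\mu(t-t')}h(t')\big(\|\hat y(t')\|_\infty+\delta\big)\,dt' .
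\]
Since $C_M\int_{t'}^th\le C_M'+\mu(t-t')/2$, Gronwall's inequality yields $\|\hat y(t)\|_\infty\le\varepsilon_M(t)\delta$. Now apply \eqref{sch}, with $kz$ as a zeroth order coefficient, and recall that $\hat u_t=\Delta\hat y$. This gives $\|\hat u_t(T)\|_\infty\le\varepsilon_M(T)\delta$.

The difference $\TT a-a_\act$ solves the equation in \eqref{ode} with right hand side $\hat u_t(x(s),T)$ and initial value $0$. As $|\nabla g|\ge\kappa$ on $\Sigma$, we conclude that
\begin{equation}\label{key}
\|\TT a-a_\act\|_{C^1(J)}\le\varepsilon_M(T)\,\|a-a_\act\|_{C^\beta(I)} .
\end{equation}
Taking $I=\R$ proves the first result.

\begin{theorem}\label{th:contr}
In the setting of Section~\ref{sec:curve}, let $\beta\in(0,\alpha]$ and let $M>0$ be arbitrary. There is a function $\varepsilon_M(T)\to0$, exponentially decaying if $\eta$ is, such that for $T\ge3$
\[
\|\TT a-a_\act\|_{W^{1,\infty}(\R)}\le\varepsilon_M(T)\,\|a-a_\act\|_{C^\beta(\R)}
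\]
on the set $\{a\in\mathcal A:\|a-a_\act\|_{C^\beta(\R)}\le M\}$. For large $T$ this set is therefore invariant under $\TT$, and from each of its elements the iterates converge geometrically to $a_\act$ in $W^{1,\infty}(\R)$.
\end{theorem}

\subsection{The data bound the H\"older norm}

The time in Theorem~\ref{th:contr} depends on $M$. To remove this dependence from the uniqueness statement, we show that every $a\in\mathcal A\cap C^1(\R)$ with $u(\cdot,T;a)=g$ on $\omega$ satisfies
\begin{equation}\label{apriori}
\|a\|_{C^{\beta_0}(J)}\le C
\end{equation}
for some $\beta_0\in(0,\alpha]$ independent of $a$ and of $T\ge3$.

Extend $g$ to $\R^n$ with $\|g\|_{C^2}\le K$, where $K$ is independent of $T$. Fix $s_0\in J$ and $x_0=x(s_0)$. Choose $\rho_1\le\rho/4$, depending only on $K,\kappa,\rho$, such that $|\nabla g-\nabla g(x_0)|\le\kappa/4$ on $B=B_{4\rho_1}(x_0)$. Let $Z\subset B$ be the cylinder with centre $x_0$, axis parallel to $\nabla g(x_0)$, and radius and half-height $\rho_1$. We first prove that $u_t$ cannot concentrate near a level set of $g$:
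\begin{equation}\label{layer}
\int_{S_h}|u_t(x,T)|\,dx\le Ch^{\beta_0},\qquad S_h=\Omega\cap Z\cap\{|g-s_0|<h\},\quad 0<h\le1 .
\end{equation}

Take $\psi\in C_c^\infty(S_h)$ with $|\psi|\le1$. Let $\varphi$ solve $\varphi_t+a(u)\Delta\varphi=0$ for $T-1<t<T$, with zero boundary values and $\varphi(T)=\psi$. By \eqref{y} and Green's formula,
\begin{equation}\label{dual}
\frac d{dt}\int_\Omega u_t\varphi=\int_\Omega(y_t\Delta\varphi+\varphi_t\Delta y)=-\int_\Omega H_t\Delta\varphi=\int_\Omega r_t\varphi-\int_{\partial\Omega}a(d)\,d_t\,\partial_\nu\varphi .
\end{equation}
We bound $\varphi$ by a Gaussian barrier of the usual type for nondivergence equations. Put
\[
\tau=T-t+h^2,\quad\zeta=g-s_0,\quad\lambda=\frac1{4\overline aK^2},\quad\beta_0=\min\{\alpha,\underline a\lambda\kappa^2\},\quad V=\tau^{-\beta_0/2}e^{-\lambda\zeta^2/\tau}.
\]
On $B$ we have $\kappa/2\le|\nabla g|\le K$. Writing $a$ for $a(u)$, we get
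\[
V_\tau-a\Delta V=\frac V\tau\Big[2a\lambda|\nabla g|^2-\frac{\beta_0}2+\frac{\lambda\zeta^2}\tau\big(1-4a\lambda|\nabla g|^2\big)+2a\lambda\zeta\Delta g\Big]\ge-C\tau^{-(1+\beta_0)/2},
\]
and also $V+|\nabla V|\le C\tau^{-(1+\beta_0)/2}$. Let $0\le\chi\in C_c^\infty(B)$ with $\chi=1$ on $Z$. For a large constant $C_1$, the function $e^\lambda h^{\beta_0}(\chi V+C_1\tau^{(1-\beta_0)/2})$ is a nonnegative supersolution, and it is at least $1$ on $S_h$ at $t=T$. This gives the first of the estimates
\[
|\varphi|\le Ch^{\beta_0}(T-t)^{-\beta_0/2},\qquad|\partial_\nu\varphi|\le Ch^{\beta_0}(T-t)^{-(1+\beta_0)/2}.
\]
The second follows from the first. Take an exterior tangent ball $B_R(x_*)$ with $R^2\le(T-t)/2$ comparable to $T-t$. On $(\Omega\cap B_{2R}(x_*))\times(t,t+R^2)$, compare $\pm\varphi(x,t')/\sup|\varphi|$ with $C(1-R^n|x-x_*|^{-n})+(t'-t)/R^2$.

By Proposition~\ref{pr:fwd} there is $t_1\in[T-1,T-\frac12]$ with $\|u_t(t_1)\|_2\le C$. Integrating \eqref{dual} over $(t_1,T)$ and taking the supremum over $\psi$ proves \eqref{layer}.

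On $\overline\Omega\cap Z$ the equation at time $T$ reads $a'(g)|\nabla g|^2+a(g)\Delta g=u_t-r$. Hence $|a'(g)|\le C(1+|u_t|)$ there. Let $s\in J$ with $|s-s_0|<\min\{1,\kappa\rho_1/2\}$. Then $\Gamma_s=Z\cap\{g=s\}$ is a graph over the whole base of $Z$. It contains $x(s)\in\overline\Omega$, because $|x(s)-x_0|\le|s-s_0|/\kappa$. If $\Gamma_s$ meets $\partial\Omega$, then $u_t=d_t$ at the common point, so $|a'(s)|\le C$. Otherwise the connected set $\Gamma_s$ lies in $\Omega$, and we average over it. In both cases
\[
|a'(s)|\le C\Big(1+\int_{\Gamma_s\cap\Omega}|u_t(\cdot,T)|\,d\mathcal H^{n-1}\Big).
\]
The coarea formula and \eqref{layer} give $|a(s)-a(s_0)|\le C|s-s_0|^{\beta_0}$, which proves \eqref{apriori}.

If moreover $a(\underline u)=a_\act(\underline u)$, then $a$ solves \eqref{ode}, so $\TT a=a$ on $J$. In either case of the next theorem, \eqref{apriori} gives \eqref{M} with $\beta=\beta_0$ and a fixed $M$, for $I=\R$ and $I=J$ respectively. Then \eqref{key} gives $\|\hat a\|_{C^1(J)}\le\varepsilon(T)\|\hat a\|_{C^1(J)}$, and we have proved the following.

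\begin{theorem}\label{th:uniq}
In the setting of Section~\ref{sec:curve} there is $T_0$, depending only on $\Omega,\alpha,u_0,r,d,a_\act,\kappa,\rho,\underline a,\overline a$, with the following property. Let $T\ge T_0$ and let $a\in\mathcal A\cap C^1(\R)$ satisfy $a(\underline u)=a_\act(\underline u)$ and $u(\cdot,T;a)=g$ on $\omega$. Suppose that $a=a_\act$ outside $J$, or that both solutions take their values in $J$ for $t\le T$. Then $a=a_\act$ on $J$.
\end{theorem}

\begin{remark}
We measure $r_t$ and $d_t$ in H\"older norms, whereas \cite{KR} uses Sobolev norms. Our norm of convergence is weaker than $C^{2+\alpha}$, a space to which $a_\act$ need no longer belong.
\end{remark}

\section{An explicit observation time for the slab}\label{sec:slab}

We turn to \eqref{slab}. Coefficients are smooth and positive on $[0,1]$ until Section~\ref{sec:rough}. All constants will be absolute, which is what permits the passage to $\mathcal P$.

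\subsection{Decay of the flux}

By \eqref{scale} we may take $m=1$. The flux has mean $1$ and solves
\begin{equation}\label{q}
q_t=(a(u)q_x)_x,\qquad q_x(0,t)=q_x(1,t)=0 ,
\end{equation}
so $\osc q(\cdot,t)$ is nonincreasing. Put
\[
\mathcal J=\int_0^1\!\!\int_{u_\infty(x)}^{u(x,t)}(A(s)-x)\,ds\,dx,\qquad E=\int_0^1(q-1)^2dx,\qquad D=\int_0^1a(u)q_x^2\,dx .
\]
Then $0\le\mathcal J\le\|u-u_\infty\|_1\le1$, $\mathcal J'=-E$ and $E'=-2D$. In particular $E(t)\le\mathcal J(0)/t$.

On an interval where $q$ keeps its sign, $u$ is monotone, so $\int|q|/a(u)=\int|u_x|\le1$. By the Cauchy--Schwarz inequality, $\Phi(q)=\frac23q|q|^{1/2}$ varies by at most $\sqrt D$ on such an interval. If $q$ has zeros, each point is joined to a zero by such an interval. Thus $\osc\Phi(q)\le2\sqrt D$ in all cases. Since $q$ takes the value $1$, and $|p-1|\le2|\Phi(p)-\Phi(1)|$ for all real $p$, we get $\osc q\le4\sqrt D$. Consequently
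\[
\tfrac t2\,(\osc q(\cdot,t))^2\le16\int_{t/2}^tD\le8E(t/2)\le16\,\mathcal J(0)/t ,
\]
and $\osc q(\cdot,t)\le6\sqrt{\mathcal J(0)}/t$.

For $t\ge12$ we now have $\frac12\le q\le\frac32$, so $u(\cdot,t)$ has an inverse $X(\cdot,t)$. We regard the flux as a function of the temperature, $Q(s,t)=q(X(s,t),t)$. This is the Crocco transformation, known in soil physics as the flux--concentration relation \cite{Phi}. It gives
\begin{equation}\label{crocco}
X_s=a(s)/Q,\qquad X_t=-Q_s,\qquad aQ^{-2}Q_t=Q_{ss},\qquad Q_s(0,t)=Q_s(1,t)=0 .
\end{equation}
Let $F=\|Q_s\|_2^2$, $N=\int aQ^{-2}Q_t^2\,ds$ and $S=\|Q_{ts}\|_2^2$. We have $D=\int QQ_s^2\ge F/2$ and $E\le(\osc Q)^2/4\le F/4$. Hence $E'\le-4E$, and
\[
E(t)\le\tfrac1{12}e^{-4(t-12)},\qquad\int_t^\infty F\le E(t)\qquad(t\ge12).
\]
Since $\int aQ^{-2}Q_t=0$, the function $Q_t$ has a zero, so $\|Q_t\|_\infty^2\le S$. Differentiating \eqref{crocco} gives $aQ^{-2}Q_{tt}=Q_{tss}+2aQ^{-3}Q_t^2$. Integration by parts then yields
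\begin{align*}
F'&=-2N,\\
N'&=-2S+2\int aQ^{-3}Q_t^3\le-2S+4\sqrt S\,N\le-S+4N^2,\\
S'&=-2\int aQ^{-2}Q_{tt}^2+4\int aQ^{-3}Q_t^2Q_{tt}\le2\int aQ^{-4}Q_t^4\le32S^2 .
\end{align*}
If $f\ge0$ and $f'\le Cf^2$, then $f(t)\le Ie^{CI}$ with $I=\int_{t-1}^tf$. For $t\ge13$, $14$, $15$ and $16$ respectively, we obtain in turn
\[
F(t)\le E(t-1),\qquad N(t)\le E(t-2),\qquad\int_{t-1}^tS\le2E(t-3),\qquad S(t)\le3E(t-3).
\]
Returning to general $m$ by \eqref{scale}, we arrive at the following.

\begin{proposition}\label{pr:decay}
For all $t>0$,
\begin{equation}\label{osc}
\osc q(\cdot,t)\le\frac6t\,\|u_0-u_\infty\|_1^{1/2}\le\frac6t .
\end{equation}
For $mt\ge16$,
\begin{equation}\label{exp}
\max\big\{\|Q-m\|_\infty,\ \|Q_s\|_2,\ m^{-1}\|Q_t\|_\infty\big\}\le m\,e^{-2(mt-15)} .
\end{equation}
\end{proposition}

\subsection{Dependence on the coefficient}

Consider two coefficients $a_1,a_2$ and the same $u_0$. A hat now denotes the first quantity minus the second, and $\delta=\|\hat a\|_1$. Define $W$ by $W_{xx}=\hat u$, with $W=0$ at $x=0,1$. Then
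\begin{equation}\label{Weq}
W_t=A_1(u_1)-A_1(u_2)+\hat A(u_2)-\hat mx,\qquad W(\cdot,0)=0 .
\end{equation}
The first difference on the right is a positive multiple of $W_{xx}$, and the remaining terms are bounded by $2\delta$. The maximum principle gives
\begin{equation}\label{W}
|W|\le2\delta t .
\end{equation}
This is all we use about the early phase, in which the solutions need not be monotone.

From now on let $m_1,m_2\in[0.9,1.1]$, $t\ge25$ and $T\ge60$. Put $\theta(t)=e^{11-t}<10^{-6}$. By \eqref{exp},
\[
|Q_i-m_i|,\ \|Q_{i,s}\|_2,\ |Q_{i,t}|\le\theta,\qquad 0.89\le Q_i\le1.11 .
\]

\emph{Step 1: the level curves.} Let $\xi=X_1-X_2$, and let $R$ be the region of the $(x,s)$ plane between the graphs of $u_1(\cdot,t)$ and $u_2(\cdot,t)$. Then $\|\hat u\|_1=|R|\le\|\xi\|_2$, and
\[
\int_0^1\big(A_1(u_1)-A_1(u_2)\big)\hat u\,dx\ge\int_R|A_1(u_1(x))-A_1(s)|\ge0.89\int_R|x-X_1(s)|=\frac{0.89}2\|\xi\|_2^2 .
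\]
By \eqref{Weq}, the function $Y=\|W_x\|_2^2$ therefore satisfies
\[
Y'\le-0.89\|\xi\|_2^2+4\delta\|\xi\|_2\le-\tfrac12\|\xi\|_2^2+11\delta^2 .
\]
For $t\le27$, \eqref{W} gives $Y=-\int W\hat u\le54\delta\|\xi\|_2$. With $\tau=t-25\in[0,2]$ it follows that
\[
(\tau^2Y)'\le-\tfrac14\tau^2\|\xi\|_2^2+(108^2+44)\delta^2,
\]
whence $\int_{26}^{27}\|\xi\|_2^2\le(307\delta)^2$. Subtract the steady state by setting $\zeta=\xi-(A_1/m_1-A_2/m_2)$. As $|\zeta-\xi|\le3\delta$,
\begin{equation}\label{zeta}
\int_{26}^{27}\|\zeta\|_2^2\,dt\le10^5\delta^2 .
\end{equation}

\emph{Step 2: energy decay.} Put $p=Q_1-Q_2-\hat m$ and
\[
k=\frac{a_1}{Q_1Q_2},\qquad f=\hat a\Big(\frac1{Q_2}-\frac1{m_2}\Big)-\hat m\,a_1\Big(\frac1{Q_1Q_2}-\frac1{m_1m_2}\Big).
\]
By \eqref{crocco},
\begin{equation}\label{p}
\zeta_t=-p_s,\qquad\zeta_s=f-kp,\qquad(kp)_t-p_{ss}=f_t,\qquad\zeta=p_s=0\ \text{ at }s=0,1 .
\end{equation}
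Let $\varrho=2|\hat a|+3\delta a_1$. Using $\int a_1/Q_1=1$ for the last bound, we have
\[
|f|,|f_t|\le\theta\varrho,\qquad\int\varrho\le6\delta,\qquad|k_t|\le3\theta k,\qquad0.9\le\int k\le1.2 .
\]
Set $K=\int kp^2$ and $P=\|p\|_\infty$, so that $K\le1.2P^2$. Since $\int kp=\int f$, there is a point where $|p|\le7\theta\delta$. Hence $\|p_s\|_2^2\ge P^2-14\theta\delta P$. From \eqref{p},
\[
K'+2\|p_s\|_2^2=-\int k_tp^2+2\int f_tp\le4\theta P^2+12\theta\delta P,\qquad(\|\zeta\|_2^2)'\le-2K+12\theta\delta P .
\]
The first of these implies
\begin{equation}\label{K}
K'+\tfrac32P^2\le10^3\theta^2\delta^2 .
\end{equation}
With $\tau=t-26\in[0,1]$, we then get $(\tau^2K+\tau\|\zeta\|_2^2)'\le\|\zeta\|_2^2+\delta^2$. By \eqref{zeta}, $K(27)\le2\cdot10^5\delta^2$. Since $K\le\frac32P^2$, inequality \eqref{K} gives $K(t)\le e^{40-t}\delta^2$ for $t\ge27$. Integrating \eqref{K} over $(T-1,T)$, we find $t_1\in[T-1,T]$ with $P(t_1)^2\le e^{41-T}\delta^2$.

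\emph{Step 3: the bound at time $T$.} Let $P_*=\max_{[t_1,T]}P$ and $\theta_*=\theta(T-1)$. On $[t_1,T]$ we have $|kp_t-p_{ss}|\le\theta_*(\varrho+3P_*k)$. Put $\lambda=m_1^{-1}\int\varrho$, and solve $-\phi''=\varrho-\lambda a_1$ with $\phi'(0)=\phi'(1)=0$ and $\min\phi=0$. Then $\phi\le6\delta$ and $\lambda a_1\le9\delta k$. By comparison,
\[
|p(s,t)|\le P(t_1)+\theta_*\phi(s)+\theta_*(9\delta+3P_*)(t-t_1).
\]
Thus $P_*\le P(t_1)+\theta_*(15\delta+3P_*)$, and so $P(T)\le e^{21-T/2}\delta$.

At time $T$ we now have $\|\zeta\|_\infty\le\|f-kp\|_1\le\delta$, so $|\xi|\le4\delta$. In the original variable,
\[
\hat q(x,T)-\hat q(0,T)=p(u_2(x))-p(0)+Q_1(u_1(x))-Q_1(u_2(x)).
\]
The $L^1$ norm of the last difference is at most $\int_R|Q_{1,s}|=\int|Q_{1,s}||\xi|\,ds\le4\theta(T)\delta$. This proves the next proposition.

\begin{proposition}\label{pr:lip}
If $m_1,m_2\in[0.9,1.1]$ and $T\ge60$, then
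\[
\max\big\{\osc(Q_1-Q_2)(\cdot,T),\ \|\hat q(\cdot,T)-\hat q(0,T)\|_1\big\}\le e^{22-T/2}\,\|a_1-a_2\|_1 .
\]
\end{proposition}

\subsection{Contractivity for integrable coefficients}\label{sec:rough}

Given $a\in\mathcal P$, choose smooth positive $a^j\to a$ in $L^1$, all with the same $m$. The primitives $A^j$ and their inverses converge uniformly. For each $t>0$, the functions $A^j(u^j(\cdot,t))$ are uniformly Lipschitz by \eqref{osc}, and the $u^j(\cdot,t)$ converge in distributions by \eqref{W}. Hence they converge uniformly. The limit is the weak solution for $a$, because $\int_0^\infty E$ is uniformly bounded. So \eqref{osc} holds for $a$, with the essential oscillation.

If $mT\ge16$, the $Q^j(\cdot,T)$ are bounded in $H^1$. Then $Q^j(\cdot,T)$ and $q^j(\cdot,T)$ converge uniformly, and the limit $Q$ satisfies the bound on $Q-m$ in \eqref{exp}. It follows that $u(\cdot,T)$ is admissible with $G'=a/Q(\cdot,T)$, and that Proposition~\ref{pr:lip} holds on $\mathcal P$.

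Now let $g$ be any admissible profile and let $cT\ge60$. By \eqref{scale} we may assume $c=1$. By \eqref{osc}, the map \eqref{T1} sends all of $\mathcal P$ into
\[
\mathcal B=\{a:0.9\,G'\le a\le1.1\,G'\}\subset\mathcal P .
\]
This set is closed in $L^1$, and $m\in[0.9,1.1]$ on it. The substitution $x=G(s)$ gives $\|\TT a_1-\TT a_2\|_1=\|\hat q(\cdot,T)-\hat q(0,T)\|_1$. So $\TT$ is a contraction of $\mathcal B$ by Proposition~\ref{pr:lip}, and Banach's fixed point theorem yields the following.

\begin{theorem}\label{th:slab}
Let $u_0:(0,1)\to[0,1]$ be measurable, let $g$ be admissible, and let $cT\ge60$. Then there is exactly one $a_\act\in\mathcal P$ for which the solution of \eqref{slab} satisfies $u(\cdot,T)=g$ and $q(0,T)=c$. For every $a_0\in\mathcal P$, the iterates $a_{k+1}=\TT a_k$ stay in $\mathcal P$ and satisfy
\[
\|a_{k+1}-a_\act\|_{L^1}\le e^{22-cT/2}\,\|a_k-a_\act\|_{L^1},\qquad k\ge1 .
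\]
\end{theorem}

Admissibility is no restriction, and the recovery is stable.

\begin{corollary}
Every $a\in\mathcal P$ with $Tq(0,T;a)\ge60$ has an admissible final profile. If $a_1,a_2$ are two such coefficients, with data $(g_i,c_i)$ and $G_i=g_i^{-1}$, then
\[
\|a_1-a_2\|_{L^1}\le30\,|c_1-c_2|+2\min\{c_1,c_2\}\,\|G_1'-G_2'\|_{L^1}.
\]
\end{corollary}

\begin{proof}
By \eqref{osc} we have $mT\ge cT-6\ge54$. So the profile is admissible, and $|c-m|\le e^{-78}m$. For the estimate, scale so that $1=c_1\le c_2$. If $c_2>1.09$, then $\delta\le m_1+m_2\le30(c_2-c_1)$. Otherwise Proposition~\ref{pr:lip} applies. From $\hat a=(Q_1-Q_2)G_1'+Q_2(G_1'-G_2')$ we get $\delta\le|c_1-c_2|+e^{-8}\delta+1.11\|G_1'-G_2'\|_1$.
\end{proof}

\section{Non-uniqueness at earlier times}\label{sec:non}

We construct two smooth coefficients with the same data. Both are concentrated at low temperatures, so that the evolution resembles a Stefan problem with a front leaving $x=0$. For the first, the front is still inside the slab at time $T$. For the second, it has crossed the slab and the solution is almost stationary.

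\subsection{The position of the front}

We use the time integration familiar from the Stefan problem \cite{Duv}. Let $a$ be smooth and positive, and let $z\in(0,1]$. Put
\[
t_z=\frac1m\int_0^zxu_0\,dx,\qquad\vartheta^2=\|u_\infty\|_1=\frac1m\int_0^1s\,a(s)\,ds .
\]
Then $m-A(\vartheta)\le m\vartheta$. The function
\[
\Psi(x,t)=\int_x^z(x'-x)u_0(x')\,dx'+\int_0^t\big(A(u(x,t'))-m\big)\,dt'
\]
satisfies $\Psi_{xx}=u$ and $\Psi_t=A(\Psi_{xx})-m$. It is nonnegative on the parabolic boundary of $(0,1)\times(0,t_z)$. The nonpositive function $-\frac\vartheta2x(1-x)-(m-A(\vartheta))t$ solves the same equation. Since $mt_z\le\frac12$, comparison gives $\Psi(\cdot,t_z)\ge-\vartheta$. Also $\Psi(0,t_z)=0$, and $\Psi(w,t_z)\le\int_z^wu_0$ for $w\ge z$. Two integrations by parts yield
\begin{equation}\label{front}
\int_0^wx(w-x)\,u(x,t_z)\,dx\le2\|u_\infty\|_1^{1/2}+\int_z^wu_0\,dx,\qquad z\le w\le1 .
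\end{equation}
By approximation this holds for all $a\in\mathcal P$. We shall combine it with the elementary inequality $\|f\|_1^2\le C\int_0^1x(1-x)f$, valid for $0\le f\le1$.

\subsection{The first coefficient}

Fix $\Lambda\in(0,\frac12)$. Choose $\frac12<b<x_1<z<x_2<1$ with $b^2/2>\Lambda$, and put $\sigma=(1/x_2-1)/3$. We use two small parameters: first $\delta$, and then $\epsilon$, which is small in terms of $\delta$ and of the function $U$ below.

Choose a smooth $U:[0,1]\to(0,1]$ with
\[
U=1\text{ on }[0,b-\delta],\qquad U'>0\text{ on }[b,1],\qquad U(1)=1,\qquad\int_b^1U\le\delta ,
\]
and put $\ell=\frac12\min U\le\frac14$. Let $\chi$ be smooth and nondecreasing, with $\chi(x)=2x$ on $[0,\frac14]$ and $\chi=1$ on $[1,\infty)$. Set $u_0(x)=\chi(x/\epsilon)U(x)$. Take a smooth $a_1$ with
\[
a_1\ge\epsilon,\qquad a_1=\epsilon\text{ on }[\epsilon,1],\qquad m_1=1 .
\]
Then $A_1(\epsilon)\ge1-\epsilon$ and $\|u_\infty\|_1\le2\epsilon$. Let $T=t_z=\int_0^zxu_0$, which exceeds $\Lambda$ for small parameters.

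Let $u$ be the solution for $a_1$, and put $v=A_1(u)$, $g=u(\cdot,T)$ and $c=q(0,T)$. The flux is continuous up to $t=0$, because $u_0$ is smooth and matches the boundary values. At $t=0$ we have $q\ge2$ on $[0,\epsilon/4]$. On the rest of the interval, $u_0\ge2\ell$ and $q=\epsilon u_0'\ge-\epsilon\|U'\|_\infty$. In particular $v(x,0)\ge\min\{2x,1-\epsilon\}$.

\emph{Step 1: monotonicity at low temperatures.} Since $v_t=a_1(u)v_{xx}$, comparison gives $v\ge(1-\epsilon)x$. Hence $q(0,t)\ge1-\epsilon$. Also $q(1,t)\ge0$, because $u\le1$. Both $q$ and $u$ solve the differential equation in \eqref{q}, and $q+u\ge\ell$ on the parabolic boundary. Therefore
\begin{equation}\label{qu}
q+u\ge\ell\qquad\text{on }[0,1]\times[0,T].
\end{equation}
It follows that if $u(x,t)<\ell$, then $q(\cdot,t)>0$ on all of $[0,x]$.

\emph{Step 2: monotonicity on the right.} Let $k_0=\min_{[b,1]}U'$ and
\[
\underline q(x,t)=\epsilon k_0-\epsilon\,(k_0+\|U'\|_\infty)\,e^t\,\frac{\cosh((1-x)/\sqrt\epsilon)}{\cosh((1-b)/\sqrt\epsilon)} .
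\]
We have $\underline q\le q$ at $t=0$ and at $x=0$, and $\underline q_x=q_x=0$ at $x=1$. Where $q<\underline q$, inequality \eqref{qu} gives $u>\ell-\epsilon k_0>\epsilon$. On that set both $q$ and $\underline q$ solve $w_t=\epsilon w_{xx}$. Thus $\int(\underline q-q)_+^2\,dx$ is nonincreasing, and $q\ge\underline q$. For small $\epsilon$ this shows that $q>0$ on $[x_1,1]\times[0,T]$.

\emph{Step 3: the final profile.} As $g$ increases on $[x_1,z]$, estimate \eqref{front} with $w=z$ gives $g(x_1)\le C\sqrt\epsilon<\ell$. By Steps 1 and 2, $g'>0$ on all of $[0,1]$. Estimate \eqref{front} with $w=1$ gives $\int x(1-x)g\le2\delta$, so
\begin{equation}\label{gsmall}
\|g\|_1\le C\sqrt\delta .
\end{equation}

\emph{Step 4: the boundary flux.} By Step 2, $\frac d{dt}\int_0^{x_2}xu\,dx=x_2q(x_2,t)-v(x_2,t)\ge-1$. For $t\le T$ we therefore have $\int_0^{x_2}xu\ge\int_z^{x_2}xU>\epsilon$. By Step 1 this forces $u(x_2,t)>\epsilon$, so $v(x_2,t)\ge1-\epsilon$. Comparison on $[0,x_2]$ gives $v\ge(1-\epsilon)x/x_2$, and hence
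\begin{equation}\label{clarge}
c\ge(1-\epsilon)/x_2\ge1+2\sigma .
\end{equation}

\subsection{The second coefficient}

Let $G=g^{-1}$ and $\mathcal K=\{p\in C[0,1]:\|p-c\|_\infty\le\sigma\}$. For $p\in\mathcal K$ put $a_p=p(G)G'$, and consider the solution $u^p$ with coefficient $a_p$ and the same $u_0$. In terms of $p$, the map \eqref{T1} is
\[
p\longmapsto c+q(\cdot,T;a_p)-q(0,T;a_p).
\]
We claim that it sends $\mathcal K$ into itself when $\delta$ is small.

By \eqref{clarge} and \eqref{gsmall}, the coefficient $a_p$ has $m=\int p\ge1+\sigma$ and $\|u^p_\infty\|_1=m^{-1}\int gp\le C\sqrt\delta$. Its crossing time satisfies
\[
t_1=\frac1m\int_0^1xu_0\,dx\le\frac{T+\delta}{1+\sigma}\le T-\frac{\sigma\Lambda}4 .
\]
Estimate \eqref{front} with $z=w=1$ shows that $\|u^p(\cdot,t_1)\|_1\to0$ as $\delta\to0$, uniformly in $p$ and in the allowed $\epsilon$. Apply \eqref{osc} with $t_1$ as the initial time. For small $\delta$,
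\[
\osc q(\cdot,T;a_p)\le\frac{24}{\sigma\Lambda}\big(\|u^p(\cdot,t_1)\|_1+\|u^p_\infty\|_1\big)^{1/2}\le\sigma ,
\]
which proves the claim.

Now fix $\delta$ and $\epsilon$. The coefficients $a_p$ lie between two positive constants. The De Giorgi--Nash estimate \cite[Chapter~III]{LSU}, applied to \eqref{q} for smooth approximations after even reflection, bounds $q(\cdot,T;a_p)$ in a H\"older space uniformly on $\mathcal K$. So the map is compact, and by \eqref{W} it is also continuous. Schauder's theorem gives a fixed point $p$.

The coefficient $a_2=a_p$ has data $(g,c)$, so $p=q(\cdot,T;a_2)$ is H\"older continuous. If $a_2\in C^{j+\gamma}$, Schauder estimates for $v_t=a_2(u)v_{xx}$ give $p\in C^{j+1+\gamma}$, and hence $a_2\in C^{j+1+\gamma}$. Thus $a_2$ is smooth. Moreover $a_2(0)=c/g'(0)=a_1(0)$, while $m_2\ge1+\sigma>m_1$. Finally $cT>\Lambda$, and \eqref{scale} moves $T$ to any prescribed value. This proves the last theorem.

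\begin{theorem}\label{th:non}
For every $T>0$ and $\Lambda<\frac12$ there are a smooth $u_0:[0,1]\to[0,1]$ with $u_0(0)=0$ and $u_0(1)=1$, and smooth positive coefficients $a_1\ne a_2$ on $[0,1]$ with $a_1(0)=a_2(0)$, such that the two solutions of \eqref{slab} have the same data $(g,c)$ at time $T$. These data satisfy $g'>0$ on $[0,1]$ and $cT>\Lambda$.
\end{theorem}

\begin{remark}
In this example $r=0$, the boundary values are constant, \eqref{Sigma} holds, and both solutions take their values in $J$. So the largeness of $T$ cannot be dropped from Theorem~\ref{th:uniq}. Knowing $a$ outside $J$ does not help. Extend the example to $(0,2)$ by $u(2-x,t)=2-u(x,t)$ and $a_i(2-s)=a_i(s)$. Since $(a_i(g)g')'=0$ at $x=0$ and $x=1$, the extended coefficients are $C^2$ and agree to first order at both ends of $J=[0,2]$. They can therefore be continued to $\R$, in the class $C^{1,1}$, by the same function.
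\end{remark}

\begin{remark}
Let $\Lambda_*$ be the infimum of all $\Lambda$ such that $cT\ge\Lambda$ implies uniqueness in $\mathcal P$ for every $u_0$. Theorems~\ref{th:slab} and~\ref{th:non} show that $\frac12\le\Lambda_*\le60$. The exact value remains open. The initial state in Theorem~\ref{th:non} is not monotone, and we do not know whether uniqueness holds for all $T$ when $u_0$ is increasing.
\end{remark}

\end{document}
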